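\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\gf}{\mathfrak{g}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniformly Rockland operators]{Uniformly Rockland Operators on Graded Lie Groups: A Short Proof of the Global Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, McDonald, Sukochev and Zanin proved that a uniformly Rockland operator on a graded Lie group satisfies global estimates in every Sobolev space, and is self-adjoint if it is symmetric. We give a short proof of these results. It consists of an average over the translates of one cutoff function, a commutator with the ordinary Laplacian of the group, and a dilation. It uses no irreducible representations and no localisation of Sobolev norms, and the frozen operators are never inverted.
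\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Since the work of H\"ormander \cite{Hor67} and of Rothschild and Stein \cite{RS76}, nilpotent Lie groups have served as models for hypoelliptic operators built from vector fields. Helffer and Nourrigat \cite{HN79,HN85} showed that a homogeneous invariant operator on a graded group satisfies a maximal estimate if it is injective on the smooth vectors of every non-trivial irreducible representation. Androulidakis, Mohsen and Yuncken \cite{AMY22} extended this criterion to manifolds, and Mohsen \cite{Moh26} has recently derived it from the theory of Type I $C^*$-algebras.

Liu, McDonald, Sukochev and Zanin \cite{LMSZ25} considered operators with variable coefficients whose frozen principal parts satisfy the maximal $L_2$ estimate with a common constant. They proved self-adjointness and global estimates on the whole Sobolev scale, and applied these results to spectral asymptotics in \cite{LMSZ26}.

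Their proof has two stages. The first establishes self-adjointness. It uses a covering lemma, a localisation theorem for Sobolev norms, the self-adjointness of the frozen operators, and two separate patching arguments, one of them in a space of negative order. The second stage reaches the other Sobolev exponents by showing that the hypothesis passes to $P^k$ and $P^\dagger P$. For this, the Helffer--Nourrigat criterion is applied at each point of the Stone--\v{C}ech compactification of the group, together with a positivity theorem of Higson that rests on amenability.

In this paper we prove the same theorems without these tools. Besides Hilbert space theory, we quote only the basic properties of the Sobolev spaces in which the theorems are stated, and classical elliptic regularity for the Laplacian.

\subsection{Graded Lie groups}

We keep the setting of \cite{LMSZ25}. Let $G$ be a connected, simply connected Lie group whose Lie algebra is $\gf=V_1\oplus\dots\oplus V_\sigma$, with $[V_i,V_j]\subseteq V_{i+j}$ and $V_j=0$ for $j>\sigma$. The dilation $\delta_t$, $t>0$, is the automorphism which acts on $V_j$ as multiplication by $t^j$. Haar measure is bi-invariant, and $\delta_t$ scales it by $t^{d_{\hom}}$, where $d_{\hom}=\sum_j j\dim V_j$. We regard $X\in\gf$ as the right-invariant vector field
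\[
Xu(g)=\frac{d}{dt}u(\exp(-tX)g)\Big|_{t=0}.
\]
Fix linearly independent elements $X_j\in V_{v_j}$, $1\leqslant j\leqslant n'$, which generate $\gf$. Let $v$ be the least common multiple of the $v_j$, and put
\[
\Delta=-\sum_{j=1}^{n'}(-1)^{v/v_j}X_j^{2v/v_j},\qquad \Lambda=(1-\Delta)^{1/2v}.
\]
We write $\|\cdot\|$ for the norm of $L_2=L_2(G)$. The Sobolev space $W^s=W^s_2(G)$, $s\in\R$, has the norm $\|u\|_s=\|\Lambda^su\|$. The Schwartz space is denoted by $\Sc(G)$.

\subsection{Differential operators on graded Lie groups}

For a word $\alpha=\alpha_1\cdots\alpha_p$ in the letters $1,\dots,n'$, set $X^\alpha=X_{\alpha_1}\cdots X_{\alpha_p}$ and $\len(\alpha)=v_{\alpha_1}+\dots+v_{\alpha_p}$. Let $C_b^\infty(G)$ consist of the smooth functions $a$ for which every $X^\alpha a$ is bounded. We identify a function with the operator of multiplication by it. A \emph{differential operator of order at most $m$} is a sum
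\begin{equation}\label{eq-P}
P=\sum_{\len(\alpha)\leqslant m}a_\alpha X^\alpha,\qquad a_\alpha\in C_b^\infty(G).
\end{equation}
Its formal adjoint $P^\dagger$ has the same form. The action of $P$ on tempered distributions is also denoted by $P$.

\begin{definition}[{\cite[Definition 1.10]{LMSZ25}}]\label{def-rockland}
For $g\in G$, let $P_g^{\rm top}=\sum_{\len(\alpha)=m}a_\alpha(g)X^\alpha$. The operator $P$ is \emph{uniformly Rockland of order $m$} if, for some $c_P>0$,
\[
\|P_g^{\rm top}u\|\geqslant c_P\|(-\Delta)^{m/2v}u\|,\qquad u\in\Sc(G),\quad g\in G.
\]
\end{definition}

\subsection{Main results}

The following three statements are Theorems 1.12, 1.13 and 1.14 of \cite{LMSZ25}. The second is stated there for sufficiently large $|c|$.

\begin{theorem}\label{thm-sa}
Suppose that $P=P^\dagger$ is uniformly Rockland of order $m$.
\begin{enumerate}[{\rm (i)}]
\item If $u\in L_2$ and $Pu\in L_2$, then $u\in W^m$.
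\item The operator $P$ with domain $W^m$ is self-adjoint on $L_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-resolvent}
Suppose that $P=P^\dagger$ is uniformly Rockland of order $m$, and let $s\in\R$. There is a constant $C$ such that
\[
\|u\|_{s+m}\leqslant C\|(P+ic)u\|_s,\qquad u\in\Sc(G),\quad c\in\R,\quad |c|\geqslant1.
\]
\end{theorem}

\begin{theorem}\label{thm-general}
Suppose that $P$ is uniformly Rockland of order $m$, and let $s\in\R$. There is a constant $C$ such that
\[
\|u\|_{s+m}\leqslant C\big(\|Pu\|_s+\|u\|\big),\qquad u\in\Sc(G).
\]
\end{theorem}

On $\R^d$, such results follow from the $L_2$ estimate by commuting $P$ with powers of $\Delta$. On a graded group this fails, because $[P,\Delta]$ can have the full order $m+2v$. We commute instead with an elliptic Laplacian $E$, formed from a basis of all of $\gf$. Conjugation by a power of $E$ changes $P$ only by a term of lower order (Lemma \ref{lem-conjugation}), and Theorem \ref{thm-sa} follows in a few lines. The same lemma shows that high powers of $(1+P^*P)^{-1}$ are smoothing, though with a loss of derivatives. This bound is uniform over the dilates of $P$, and rescaling removes the loss.

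Each of these devices has a history. The freezing of coefficients and the passage to $P^\dagger P$ are also used in \cite{LMSZ25}. Uniform hypotheses on frozen operators on Lie groups appear earlier in the work of ter Elst and Robinson \cite{tER93}. Averaging over a moving cutoff is a standard way to prove G\aa rding inequalities; see \cite{BFF23} for a version on groups. Commuting with an elliptic regulariser is in the tradition of Friedrichs \cite{Fri44} and Kohn \cite{Koh73}.

The closest precedent for Section \ref{sec-general} is the work of Street \cite{Str24}, who obtains sharp regularity from non-sharp \emph{a priori} estimates and scaling; for second order operators, see also \cite{JS86}. Street's argument passes through Gaussian heat kernel bounds and a parametrix. Here a comparison of two dyadic spectral decompositions, of the usual Littlewood--Paley kind, is enough.

\subsection{Structure of the paper}

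\begin{itemize}
\item Section \ref{sec-prelim} states the results that we quote.
\item Section \ref{sec-sa} contains the $L_2$ estimate, the conjugation lemma and the proof of Theorem \ref{thm-sa}.
\item Section \ref{sec-general} shows that $P^*P$ generates the Sobolev scale, and deduces Theorems \ref{thm-resolvent} and \ref{thm-general}.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

The letter $C$ denotes a constant which may change from line to line. It may depend on $G$, on the chosen vector fields and on the exponents involved. \emph{It depends on $P$ only through $m$, $c_P$ and upper bounds for finitely many of the numbers $\|X^\beta a_\alpha\|_\infty$.} This uniformity is used in Section \ref{subsec-dilation}.

\subsection{Sobolev spaces}

We recall some facts from \cite[Chapter 4]{FR16}, where they are stated for left-invariant fields; the map $g\mapsto g^{-1}$ exchanges the two conventions. The operator $-\Delta$ is non-negative and essentially self-adjoint on $\Sc(G)$, and $(W^s)_{s\in\R}$ is the Hilbert scale of $\Lambda\geqslant1$. Thus $W^s=\dom\Lambda^s$ for $s\geqslant0$, the space $W^{-s}$ is dual to $W^s$, and the scale is stable under complex interpolation. The space $\Sc(G)$ is dense in each $W^s$, and
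\begin{equation}\label{eq-X-bounded}
X^\alpha:W^{s+\len(\alpha)}\to W^s\quad\text{is bounded for every }s\in\R
\end{equation}
by \cite[Theorem 4.4.16]{FR16}. These facts, which are also used in \cite{LMSZ25}, rest on the Helffer--Nourrigat estimate for the one operator $\Delta$ that defines the scale. They do not involve $P$.

The space $W^\infty=\bigcap_sW^s$ consists of those $u$ for which every $X^\alpha u$ lies in $L_2$. By the spectral theorem, for $r<s$ and $\epsilon>0$,
\begin{equation}\label{eq-absorb}
\|u\|_r\leqslant\epsilon\|u\|_s+C_\epsilon\|u\|,\qquad u\in W^\infty.
\end{equation}

\begin{lemma}\label{lem-bounded}
A differential operator of order at most $r$ is bounded from $W^{s+r}$ to $W^s$ for every $s\in\R$.
\end{lemma}

\begin{proof}
By \eqref{eq-X-bounded}, it suffices to treat multiplication by $a\in C_b^\infty(G)$. If $s=2vj$ with $j=0,1,\dots$, then the Leibniz rule and \eqref{eq-X-bounded} give $\|(1-\Delta)^j(au)\|\leqslant C\|u\|_s$. Duality and interpolation give the remaining values of $s$.
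\end{proof}

This settles the case $m=0$ of the three theorems. Indeed, in that case $P=a$ with $|a|\geqslant c_P$, so $1/a\in C_b^\infty(G)$. If $a$ is real, then $P$ is bounded and self-adjoint, and $(a+ic)^{-1}$ and each of its derivatives are bounded uniformly in $c\in\R$. From now on $m\geqslant1$.

\subsection{The elliptic Laplacian}

Fix a basis $Y_1,\dots,Y_d$ of $\gf$ and put
\[
E=1-Y_1^2-\dots-Y_d^2.
\]
This operator is elliptic in the ordinary sense. The following form of elliptic regularity is classical and has nothing to do with the grading; see \cite{NS59}, \cite{Nel59} and \cite[\S1]{Goo69}.

\begin{theorem}\label{thm-nelson}
The operator $E$ is essentially self-adjoint on $W^\infty$. Its closure satisfies $E\geqslant1$ and $\bigcap_k\dom E^k=W^\infty$. For every integer $k\geqslant1$,
\[
\|Y_{j_1}\cdots Y_{j_p}u\|\leqslant C\|E^ku\|,\qquad p\leqslant 2k,\quad u\in W^\infty.
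\]
\end{theorem}

In particular, every power of $E$ maps $W^\infty$ onto itself. We record three further consequences. Let $\Ec_l$ be the span of the operators $aY_{j_1}\cdots Y_{j_p}$ with $a\in C_b^\infty(G)$ and $p\leqslant l$. Here letters are counted without weights. Since $\Ec_l$ is stable under formal adjoints,
\begin{equation}\label{eq-BE}
BE^{-k}\text{ and }E^{-k}B\text{ are bounded on }L_2,\qquad B\in\Ec_{2k}.
\end{equation}
If $v$ divides $k$, then $\Lambda^{2k}=(1-\Delta)^{k/v}\in\Ec_{2k}$, and so
\begin{equation}\label{eq-E-smooths}
E^{-k}:L_2\to W^{2k}\quad\text{is bounded}.
\end{equation}
Finally, each element of $V_j$ is a linear combination of the $X^\alpha$ with $\len(\alpha)=j$. Hence $E$ has order at most $2\sigma$, and $\|Eu\|\leqslant C\|u\|_{2\sigma}$. By interpolation,
\begin{equation}\label{eq-subelliptic}
\|E^\eta u\|\leqslant C\|u\|_1,\qquad u\in W^1,\qquad\text{where }\eta=\frac1{2\sigma}.
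\end{equation}

\section{Elliptic regularity and self-adjointness}\label{sec-sa}

For the rest of the paper, $P$ is uniformly Rockland of order $m\geqslant1$. In this section we prove two lemmas, neither of which requires symmetry, and deduce Theorem \ref{thm-sa}.

\subsection{The basic estimate}

The first lemma is the only place where we use the inequality of Definition \ref{def-rockland}.

\begin{lemma}\label{lem-basic}
For $u\in W^m$ we have $\|u\|_m\leqslant C(\|Pu\|+\|u\|)$. In particular, $P$ with domain $W^m$ is a closed operator on $L_2$.
\end{lemma}

\begin{proof}
By density we may take $u\in\Sc(G)$. Let $\epsilon>0$. Since $|a(\exp(Y)g)-a(g)|\leqslant\|Ya\|_\infty$ for $Y\in\gf$, the identity has a neighbourhood $\Omega$ such that
\[
|a_\alpha(yg)-a_\alpha(g)|\leqslant\epsilon,\qquad y\in\Omega,\quad g\in G,\quad\len(\alpha)=m.
\]
Choose $\psi\in C_c^\infty(\Omega)$ with $\|\psi\|=1$. Below, $C_\epsilon$ may depend on $\epsilon$ and $\psi$, while $C$ does not.

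Write $\phi_g(x)=\phi(xg^{-1})$ for the translates of a function $\phi$. For a family $(h_g)_{g\in G}$ in $L_2$, consider the norm $\Nc(h_g)=(\int_G\|h_g\|^2\,dg)^{1/2}$. By Fubini's theorem,
\[
\Nc(\phi_gf)=\|\phi\|\,\|f\|,\qquad \phi,f\in L_2.
\]
Let $\len(\alpha)=m$. By the Leibniz rule and right invariance, $[X^\alpha,\psi_g]u$ is a finite sum of terms $(X^\gamma\psi)_gX^\beta u$ with $\len(\beta)<m$. Hence
\begin{equation}\label{eq-cutoff}
\Nc([X^\alpha,\psi_g]u)\leqslant C_\epsilon\|u\|_{m-1}.
\end{equation}
Apply $\Nc$ to the identity
\begin{align*}
P_g^{\rm top}(\psi_gu)=\psi_gPu&+\sum_{\len(\alpha)=m}(a_\alpha(g)-a_\alpha)\psi_gX^\alpha u\\
&+\sum_{\len(\alpha)=m}a_\alpha(g)[X^\alpha,\psi_g]u-\sum_{\len(\alpha)<m}a_\alpha\psi_gX^\alpha u.
\end{align*}
In the first sum, $|a_\alpha(g)-a_\alpha|\leqslant\epsilon$ on the support of $\psi_g$. Therefore
\begin{equation}\label{eq-unfreeze}
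\Nc(P_g^{\rm top}(\psi_gu))\leqslant\|Pu\|+C\epsilon\|u\|_m+C_\epsilon\|u\|_{m-1}.
\end{equation}

On the other hand, Definition \ref{def-rockland} gives
\begin{equation}\label{eq-frozen}
\|w\|_m\leqslant C(\|P_g^{\rm top}w\|+\|w\|),\qquad w\in\Sc(G),\quad g\in G.
\end{equation}
Take $w=\psi_gu$ here, and recall that $\|X^\alpha w\|\leqslant C\|w\|_m$. With \eqref{eq-cutoff} we get, for $\len(\alpha)=m$,
\[
\|X^\alpha u\|=\Nc(\psi_gX^\alpha u)\leqslant C\Nc(P_g^{\rm top}(\psi_gu))+C_\epsilon\|u\|_{m-1}.
\]
Taking instead $w=u$ and any one $g$ in \eqref{eq-frozen}, and then using \eqref{eq-unfreeze}, we obtain
\[
\|u\|_m\leqslant C\sum_{\len(\alpha)=m}\|X^\alpha u\|+C\|u\|\leqslant C\|Pu\|+C\epsilon\|u\|_m+C_\epsilon\|u\|_{m-1}.
\]
Fix $\epsilon$ with $C\epsilon\leqslant\frac12$, and absorb the last term by \eqref{eq-absorb}.
\end{proof}

\subsection{Conjugation by the elliptic Laplacian}

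\begin{lemma}\label{lem-conjugation}
Let $D$ be a differential operator of order at most $r$, where $r\geqslant1$, and let $k\geqslant1$ be an integer. Then
\[
\|E^{\pm k}DE^{\mp k}w-Dw\|\leqslant C\|w\|_{r-1},\qquad w\in W^\infty.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq-commutator}
[D,E^k]=\sum_{\len(\beta)<r}B_\beta X^\beta,\qquad B_\beta\in\Ec_{2k}.
\end{equation}
It suffices to consider $D=aX^\alpha$, for which $[D,E^k]=a[X^\alpha,E^k]+[a,E^k]X^\alpha$. In the first term, move $E^k$ to the left through $X^\alpha$ one letter at a time. Since $[X_j,\Ec_{2k}]\subseteq\Ec_{2k}$, each resulting term is an element of $\Ec_{2k}$ followed by a proper subword of $X^\alpha$. In the second term $[a,E^k]\in\Ec_{2k-1}$, so this factor can absorb the first letter of $X^\alpha$. If $\alpha$ is empty, nothing needs to be absorbed, because $r>0$. This proves \eqref{eq-commutator}.

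Consequently, on $W^\infty$,
\begin{align*}
E^{-k}DE^k-D&=\sum_{\len(\beta)<r}(E^{-k}B_\beta)X^\beta,\\
E^kDE^{-k}-D&=-\sum_{\len(\beta)<r}(B_\beta E^{-k})(E^kX^\beta E^{-k}).
\end{align*}
In both lines the first bracket is bounded, by \eqref{eq-BE}. The first line therefore gives one of the two estimates. The other follows from the second line by induction on $r$. Indeed, the bound $\|E^kX^\beta E^{-k}w\|\leqslant C\|w\|_{r-1}$ is trivial for the empty word, and follows from the inductive hypothesis when $1\leqslant\len(\beta)<r$.
\end{proof}

\begin{example}
On the Heisenberg group, with $[X,Y]=T$, let $P=-2X^2-Y^2$ and $E=1-X^2-Y^2-T^2$. Then
\[
[P,E]=-[P,\Delta]=2(TX)Y+2(TY)X.
\]
This commutator has the full order $4$. The factors $TX$ and $TY$ are controlled by $E$, but not by $1-\Delta$.
\end{example}

Put $K_\pm=E^{\pm k}PE^{\mp k}-P$. By Lemma \ref{lem-conjugation}, these operators extend boundedly from $W^{m-1}$ to $L_2$. By \eqref{eq-absorb} and Lemma \ref{lem-basic}, there is a constant $C_0$, depending on $k$, such that
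\begin{equation}\label{eq-K}
\|K_\pm w\|^2\leqslant\tfrac1{12}\|Pw\|^2+C_0\|w\|^2,\qquad w\in W^m.
\end{equation}

\subsection{Self-adjointness}

\begin{proof}[Proof of Theorem \ref{thm-sa}]
The operator $P$ with domain $W^m$ is closed and symmetric. Fix a multiple $k$ of $v$ with $2k\geqslant m$. To prove (ii), it suffices to show that $P-ic$ has dense range for every real $c$ with $c^2>C_0$.

For $\varphi\in W^\infty$, the identity
\[
\langle(P+K_-+ic)w,\varphi\rangle=\langle w,E^k(P-ic)E^{-k}\varphi\rangle
\]
holds for $w\in W^\infty$, and by continuity for $w\in W^m$. Let $u\in L_2$ be orthogonal to the range of $P-ic$. Take $w=E^{-k}u$, which lies in $W^m$ by \eqref{eq-E-smooths}. The right-hand side vanishes, so $(P+ic)w=-K_-w$. By symmetry and \eqref{eq-K},
\[
\|Pw\|^2+c^2\|w\|^2=\|K_-w\|^2\leqslant\tfrac1{12}\|Pw\|^2+C_0\|w\|^2.
\]
Thus $w=0$ and $u=0$, which proves (ii).

If $u$ and $Pu$ lie in $L_2$, then $\langle u,P\varphi\rangle=\langle Pu,\varphi\rangle$ for $\varphi\in\Sc(G)$, and by density for $\varphi\in W^m$. Hence $u\in\dom P^*=W^m$, which proves (i).
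\end{proof}

\section{General elliptic estimates}\label{sec-general}

In this section $P$ need not be symmetric. Since $P$ is closed on $W^m$, the operator $L=P^*P$ is self-adjoint and non-negative. Its domain lies in $W^m$, it agrees with $P^\dagger P$ on $W^\infty$, and
\begin{equation}\label{eq-form}
\langle Lu,w\rangle=\langle Pu,Pw\rangle,\qquad u\in\dom L,\quad w\in W^m.
\end{equation}
Put $\Lambda_P=(1+L)^{1/2m}$. Theorems \ref{thm-resolvent} and \ref{thm-general} will follow from the next statement.

\begin{theorem}\label{thm-scale}
For every $s\in\R$,
\[
C^{-1}\|u\|_s\leqslant\|\Lambda_P^su\|\leqslant C\|u\|_s,\qquad u\in L_2.
\]
Here a norm is infinite if $u$ is not in the domain of the corresponding operator.
\end{theorem}

We first prove an estimate with a loss of derivatives, and then remove the loss.

\subsection{An estimate with loss}

\begin{lemma}\label{lem-loss}
Let $N\geqslant0$. There is an integer $n$, depending only on $N$, $m$, $v$ and $\sigma$, such that $\dom L^n\subseteq W^N$ and
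\[
\|u\|_N\leqslant C\|(1+L)^nu\|,\qquad u\in\dom L^n.
\]
\end{lemma}

\begin{proof}
Fix a multiple $k$ of $v$ with $2k\geqslant\max\{N,m\}$. For $w\in W^\infty$, the Cauchy--Schwarz inequality and \eqref{eq-K} give
\begin{align*}
\re\langle(P+K_-)w,(P+K_+)w\rangle&\geqslant\tfrac12\|Pw\|^2-3\max_\pm\|K_\pm w\|^2\\
&\geqslant\tfrac14\|Pw\|^2-3C_0\|w\|^2.
\end{align*}
Set $b=3C_0+1$ and substitute $w=E^{-k}u$. By Lemma \ref{lem-basic}, the inequality
\begin{equation}\label{eq-coercive}
\|E^{-r}u\|_m^2\leqslant C\re\big(\langle Pu,PE^{-2r}u\rangle+b\langle u,E^{-2r}u\rangle\big)
\end{equation}
holds for $r=k$ and $u\in W^\infty$. Both sides are continuous on $W^m$ by \eqref{eq-E-smooths}, so it holds for $u\in W^m$. For $r=0$ it holds directly by Lemma \ref{lem-basic}.

Let $R=(L+b)^{-1}$, and take $u=Rf$ with $f\in L_2$. By \eqref{eq-form}, the right-hand side of \eqref{eq-coercive} equals $C\re\langle E^{-r}f,E^{-r}u\rangle$. Hence $\|E^{-r}Rf\|_m\leqslant C\|E^{-r}f\|$. Since $m\geqslant1$, \eqref{eq-subelliptic} yields
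\[
\|E^{\eta-r}Rf\|\leqslant C\|E^{-r}f\|,\qquad f\in L_2,
\]
for $r=0$ and $r=k$. By interpolation in the Hilbert scale of $E$, this holds for all $r\in[0,k]$.

Put $n=k/\eta=2\sigma k$. Using $r=\eta,2\eta,\dots,n\eta$ in turn, we get
\[
\|R^nf\|\leqslant C\|E^{-\eta}R^{n-1}f\|\leqslant\dots\leqslant C\|E^{-k}f\|.
\]
Taking adjoints, we see that $R^n$ maps $L_2$ into $\dom E^k$ and that $\|E^kR^n\|\leqslant C$. By \eqref{eq-E-smooths}, $R^n$ is bounded from $L_2$ to $W^N$. It remains to note that $\|(L+b)^nu\|\leqslant b^n\|(1+L)^nu\|$.
\end{proof}

\subsection{Removing the loss by dilation}\label{subsec-dilation}

\begin{proof}[Proof of Theorem \ref{thm-scale}]
Fix a multiple $N$ of $2m$ with $N>|s|$. For $0<t\leqslant1$, let $U_tu=t^{d_{\hom}/2}\,u\circ\delta_t$. This operator is unitary, and $U_t^{-1}X^\alpha U_t=t^{\len(\alpha)}X^\alpha$. In particular $U_t^{-1}\Delta U_t=t^{2v}\Delta$, so $U_t$ preserves the Sobolev spaces. Consider
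\[
P_t=t^mU_tPU_t^{-1}=\sum_{\len(\alpha)\leqslant m}t^{m-\len(\alpha)}(a_\alpha\circ\delta_t)X^\alpha.
\]
We have $(P_t)_g^{\rm top}=P_{\delta_tg}^{\rm top}$, so $P_t$ is uniformly Rockland with the same constant $c_P$. Since $t\leqslant1$, its coefficients and their derivatives obey the same bounds as those of $P$. Lemma \ref{lem-loss} therefore applies to $P_t^*P_t=t^{2m}U_tLU_t^{-1}$, with $n$ and $C$ independent of $t$. Applied to $U_tu$, where $u\in\dom L^n$, it gives
\begin{equation}\label{eq-scaled}
t^N\|u\|_N\leqslant\|(1-t^{2v}\Delta)^{N/2v}u\|=\|U_tu\|_N\leqslant C\|(1+t^{2m}L)^nu\|.
\end{equation}

For $j=0,1,\dots$, let $F_j$ and $\Pi_j$ be the spectral projections of $\Lambda$ and $\Lambda_P$, respectively, for the interval $[2^j,2^{j+1})$. Then
\[
\|\Lambda^N\Pi_j\|\leqslant C2^{jN},\qquad\|\Lambda_P^NF_i\|\leqslant C2^{iN}.
\]
The first bound is \eqref{eq-scaled} with $t=2^{-j}$. The second follows from Lemma \ref{lem-bounded}, because on $W^\infty$ the operator $\Lambda_P^N=(1+P^\dagger P)^{N/2m}$ is differential of order at most $N$. Use the first bound when $i\geqslant j$ and the second when $i<j$. This gives
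\[
\|F_i\Pi_j\|=\|\Pi_jF_i\|\leqslant C2^{-N|i-j|}.
\]
Since $u=\sum_j\Pi_ju$ for $u\in L_2$, it follows that
\[
2^{is}\|F_iu\|\leqslant C\sum_{j\geqslant0}2^{-(N-|s|)|i-j|}\,2^{js}\|\Pi_ju\|.
\]
Convolution with a summable sequence is bounded on $\ell_2$, so
\[
\|u\|_s^2\leqslant C\sum_i4^{is}\|F_iu\|^2\leqslant C\sum_j4^{js}\|\Pi_ju\|^2\leqslant C\|\Lambda_P^su\|^2.
\]
Exchanging the two families of projections gives the reverse inequality.
\end{proof}

\subsection{The global estimates}

\begin{proof}[Proof of Theorem \ref{thm-resolvent}]
By Theorem \ref{thm-sa}, $P$ is self-adjoint, so $\Lambda_P=(1+P^2)^{1/2m}$. For real $\lambda$ and $|c|\geqslant1$ we have $(1+\lambda^2)^{1/2}\leqslant|\lambda+ic|$. Theorem \ref{thm-scale} and the spectral theorem give
\[
\|u\|_{s+m}\leqslant C\|\Lambda_P^{s+m}u\|\leqslant C\|\Lambda_P^s(P+ic)u\|\leqslant C\|(P+ic)u\|_s,
\]
with $C$ independent of $c$.
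\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
For $u\in\Sc(G)$ we have $\Lambda_P^{s+m}u=\Lambda_P^{s-m}(1+P^\dagger P)u$. By Theorem \ref{thm-scale} and Lemma \ref{lem-bounded},
\[
\|u\|_{s+m}\leqslant C\|(1+P^\dagger P)u\|_{s-m}\leqslant C\|Pu\|_s+C\|u\|_{s-m}.
\]
An application of \eqref{eq-absorb} to the last term completes the proof.
\end{proof}

\begin{remark}
Part (i) of Theorem \ref{thm-sa} also holds without symmetry. By Theorem \ref{thm-scale}, the operator $1+P^\dagger P$ maps $W^\infty$ onto itself and extends to an isomorphism $W^{s+2m}\to W^s$ for every $s$. If $u$ and $Pu$ lie in $L_2$, then $(1+P^\dagger P)u\in W^{-m}$. Surjectivity for $s=-m$ and injectivity for $s=-2m$ give $u\in W^m$.
\end{remark}

\end{document}
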